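\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\aut}{{\mathfrak{aut}}}
\newcommand{\pf}{\mathop{\rm pf}\nolimits}
\newcommand{\Sym}{\mathop{\rm Sym}\nolimits}
\newcommand{\Bl}{\mathop{\rm Bl}\nolimits}

\title[Hypersurfaces with smooth singular schemes]{Infinitesimal automorphisms and Gauss maps of hypersurfaces with smooth singular schemes}
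\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study irreducible complex projective hypersurfaces of degree at least three whose singular schemes are smooth. We show that if such a hypersurface has one nonzero infinitesimal automorphism, then it is a cubic with a large singular locus. If moreover the singular locus is defined by quadrics with linear syzygies, then the hypersurface is a linear section of the secant of a Severi variety. Under the same assumptions on the singular locus, we classify the cubics with degenerate Gauss maps, and the cubics in $\BP^N$ whose singular loci have dimension at least $(N+2)/3$.
\end{abstract}

\maketitle

\section{Introduction}

The base field is $\C$. Let $Y\subset \BP W=\BP^N$, $N\geq 3$, be an irreducible reduced hypersurface defined by a form $f$ of degree at least three. Its {\em singular scheme} $S\subset \BP W$ is the subscheme defined by the partial derivatives of $f$. If $S$ is empty, then the Lie algebra $\aut(Y)\subset \mathfrak{sl}(W)$ of infinitesimal linear automorphisms of $Y$ is zero (\cite{MM}). This article concerns the next case, when $S$ is nonsingular.

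Here nonzero infinitesimal automorphisms do occur. For $m=1,2,4,8$, let $X_m\subset\BP^{3m+2}$ be the Severi variety of dimension $2m$ (Chapter IV of \cite{Za}):
$$v_2(\BP^2)\subset\BP^5,\quad \BP^2\times\BP^2\subset\BP^8,\quad {\rm Gr}(2,6)\subset\BP^{14},\quad {\mathbb O}\BP^2\subset\BP^{26}.$$
Its secant variety $Y_m$ is a cubic hypersurface with singular scheme $X_m$. We call $Y_m$ a {\em Severi cubic}. Hwang raised the following question, leaving its interpretation open.

\begin{question}[Question 1.1 of \cite{Hw}]\label{q.Hwang}
Are the Severi cubics the only irreducible cubics with nonzero Hessian for which $\aut(Y)$ is unusually large?
\end{question}

He gave a positive answer when $S_{\rm red}$ is nonsingular and the Lie algebra has a nonzero prolongation of a special form, using the classification begun in \cite{FH}. He also showed that a nonzero prolongation makes the Gauss map of $Y$ degenerate, and pointed to the classification of cubics with degenerate Gauss maps as the underlying problem. Zak solved this problem when the dual variety is nonsingular (Section IV.5 of \cite{Za}). In general, Furukawa \cite{Fu} has shown that such a cubic, if not a cone, is either the secant variety of its singular locus or contains a linear space through the singular points of all general contact loci. This does not identify the cubics of the first kind.

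We will read `unusually large' in the weakest possible sense, namely $\aut(Y)\neq 0$, and allow any degree. Linear sections must then be admitted: for instance, a general hyperplane section of $Y_8$ has a group of type $F_4$.

\begin{definition}\label{d.section}
A {\em Severi section of type} $(m,j)$ is a hypersurface projectively equivalent to $Y_m\cap\BP W\subset\BP W$, where $\BP W\subset\BP^{3m+2}$ is a linear subspace of codimension $j$ which meets $X_m$ transversally.
\end{definition}

\begin{definition}\label{d.linear}
A nonsingular subscheme $S\subset\BP W$ {\em has linear fibers} if it is cut out scheme-theoretically by a space of quadrics $I\subset\Sym^2W^*$ such that the image in $\BP W$ of every fiber of the morphism $\phi:\Bl_S\BP W\to\BP I^*$ is, as a set, a linear subspace.
\end{definition}

This holds when the ideal of $S$ is generated by quadrics whose relations are generated by linear ones, because $\Bl_S\BP W\subset\BP W\times\BP I^*$ is then defined by bilinear equations (see also \cite{Ve}). It holds for the Severi varieties (\cite{ES}), hence for their transversal linear sections. Our main results are the next two theorems.

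\begin{theorem}\label{t.aut}
Let $Y\subset\BP^N$, $N\geq3$, be an irreducible hypersurface of degree at least three whose singular scheme $S$ is nonsingular. If $\aut(Y)\neq0$, then $Y$ is a cubic. If in addition $S$ has linear fibers, then $Y$ is a Severi section. In particular, $N\leq 26$ in this case.
\end{theorem}

\begin{theorem}\label{t.main}
Let $Y\subset\BP^N$, $N\geq3$, be an irreducible cubic hypersurface whose singular scheme $S$ is nonsingular and has linear fibers.
\begin{itemize}
\item[(1)] The inequality
\begin{equation}\label{e.dim}
\dim S\ \geq\ \min\Big\{\frac{N+2}{3},\ \frac{N-2}{2}\Big\}
\end{equation}
holds if and only if $Y$ is a Severi section of type $(m,j)$ with $j\leq m$, or of type $(8,9)$ or $(8,10)$.
\item[(2)] The Gauss map of $Y$ is degenerate if and only if $Y$ is a Severi section of type $(m,j)$ with $j\leq m$.
\end{itemize}
\end{theorem}

By Bertini's theorem, a general section of each of these types satisfies the assumptions. Note that the Severi varieties have dimension $2(N-2)/3$, about twice the bound (\ref{e.dim}) for large $N$, and that $S$ is not assumed to be secant defective.

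\begin{remark}
Our assumption on automorphisms is much weaker than that of \cite{Hw}, but our assumptions on $S$ are stronger, so Theorem \ref{t.aut} does not formally contain Hwang's theorem. Cones over smooth hypersurfaces show that the smoothness of $S_{\rm red}$ would not suffice for it. The assumption of linear fibers is needed in Theorem \ref{t.main} (1): for general quadrics $q_1(y),\dots,q_r(y)$, $r\geq 2$, and a general cubic $g(a)$, the singular scheme of $\sum a_iq_i(y)+g(a)$ is the smooth complete intersection $a_i=q_i=0$. We have not been able to decide whether it is needed in Theorem \ref{t.aut} or in Theorem \ref{t.main} (2).
\end{remark}

The proof has three steps. In Section \ref{s.dim}, we show that either a nonzero infinitesimal automorphism or a degenerate Gauss map implies (\ref{e.dim}). This step does not use linear fibers. In Section \ref{s.II}, we show that the second fundamental form of $S$ is a restriction of that of a Severi variety. The point is that a line on $S$ turns one half of the second fundamental form into a quadratic syzygy of the other half, and a Koszul complex shows that nontrivial such syzygies exist only in small codimension. In Section \ref{s.proof}, we recover the cubic from the second fundamental form. The approach to Severi varieties through second fundamental forms and lines comes from Landsberg \cite{La} and Russo \cite{Ru}. Smooth singular schemes of hypersurfaces were studied by Aluffi \cite{Al}.

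\begin{notation}
\begin{itemize}
\item[1.] A homogeneous polynomial map and its polarization are denoted by the same letter, so that $F(y)=F(y,y)$ for a quadratic map $F$.
\item[2.] The affine cone over $Z\subset\BP W$ is $\widehat Z$. For $0\neq x\in\widehat S$, its tangent space at $x$ is $T_x\widehat S\subset W$.
\item[3.] The scheme $S$ is allowed to be disconnected. The dimension and the codimension of the component under discussion are $n$ and $c=N-n$. The hyperplane class is $H$.
\end{itemize}
\end{notation}

\section{Basic results on smooth singular schemes}\label{s.basic}

From now on, $S$ is nonsingular. Let $d=\deg f$. By the definition of $S$, the space $T_x\widehat S$ is the null space of the Hessian form $f(x,\dots,x,\cdot,\cdot)$. Thus the normal bundle $\sN$ of a component of $S$ carries a nondegenerate quadratic form with values in $\sO(d)$. For $d=3$ this gives
\begin{equation}\label{e.K}
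2c_1(\sN)=3cH,\qquad -K_S\equiv\Big(n+1-\frac c2\Big)H.
\end{equation}
In particular, $c$ is even if the component contains a line. Also $c\geq3$ if $n\geq1$. Indeed, an irreducible plane cubic has at most one singular point, so a component with $c=2$ would be linear, contradicting (\ref{e.K}).

\begin{lemma}\label{l.normal}
Let $d=3$ and let $x$ be a general point of the cone over a component $S_0$ of $S$. Write $W=\C x\oplus T\oplus U$ with $T_x\widehat S=\C x\oplus T$, so that $\dim T=n$ and $\dim U=c$. In the corresponding variables $(x_0,y,z)$,
\begin{equation}\label{e.normal}
f=x_0Q(z)-2\langle z,F(y)\rangle+B(y,z,z)+C(z),
\end{equation}
where $Q(z)=\langle z,z\rangle$ is a nondegenerate quadratic form on $U$, the map $F:T\to U$ is quadratic, $B\in T^*\otimes\Sym^2U^*$ and $C\in\Sym^3U^*$. Moreover,
\begin{itemize}
\item[(1)] in the chart $x_0=1$, the germ of $S$ at $[x]$ is a graph $z=F(y)+O(|y|^3)$;
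\item[(2)] $Q(F(y))=0$ and $B(y,F(y),F(y))=0$ for all $y\in T$;
\item[(3)] the zero scheme $\sL\subset\BP T$ of $F$ is either empty, or nonsingular of pure codimension $c/2$.
\end{itemize}
\end{lemma}

\begin{proof}
The description of $T_x\widehat S$ gives (\ref{e.normal}) with a possible extra term $C_0(y)$, cubic in $y$. Put $x_0=1$. The equations $\partial f/\partial z=0$ define near the origin a graph $z(y)=F(y)+O(|y|^3)$. This graph contains the germ of $S$ and has the same dimension, which gives (1). Since $f$ vanishes on $S$,
$$0=f(1,y,z(y))=C_0(y)-Q(F(y))+B(y,F(y),F(y))+O(|y|^6).$$
So $C_0=0$ and (2) holds.

The scheme of lines on $S$ through $[x]$ is defined in $\BP(W/\C x)$ by the equations $f(x,w,\cdot)=f(w,w,\cdot)=0$, so it is $\sL$. All these lines are free (II.3.11 of \cite{Ko}). Hence $\sL$ is nonsingular, of dimension $n-1-c/2$ by (\ref{e.K}).
\end{proof}

By (1), the map $F$ is the second fundamental form of $S$ at $[x]$. It inherits the following from Definition \ref{d.linear}.

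\begin{lemma}\label{l.fibers}
In Lemma \ref{l.normal}, assume that $S$ has linear fibers. Let $u,v\in T$ with $F(u)\neq0$. Suppose that either
\begin{itemize}
\item[(1)] $F(v)$ is a nonzero multiple of $F(u)$; or
\item[(2)] $F(v)=0$ and $F(u)\in F(v,T)$.
\end{itemize}
Then $F(u,v)\in\C\,F(u)$.
\end{lemma}

\begin{proof}
Define $\epsilon:U\to I^*$ by $\epsilon(z)(q)=-2q(x,z)$. It is injective, because $I$ cuts out $S$ as a scheme. Restricting $q\in I$ to the graph in Lemma \ref{l.normal} (1), we get $q(y)=\epsilon(F(y))(q)$. Thus $\phi$ is given by $\epsilon\circ F$ on $\BP T\setminus\sL$.

Let $\Pi\subset\BP W$ be the image of the fiber of $\phi$ through $[u]$. In case (1), clearly $[v]\in\Pi$. In case (2), write $F(u)=F(v,w)$. Then $F(v+tw)=2tF(u)+O(t^2)$ shows that $[v]\in\Pi$. So the line joining $[u]$ and $[v]$ lies in $\Pi$, and the assertion follows.
\end{proof}

We will compare $F$ with the following standard models (see Chapter IV of \cite{Za} and \cite{La}). The cubic $Y_m$ is defined by the determinant of Hermitian $3\times3$ matrices over the complex composition algebra of dimension $m$. In block form,
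\begin{equation}\label{e.det}
\det(x_0,s,z)=x_0Q(z)-2\langle z,\gamma(s)\rangle,\qquad (x_0,s,z)\in\C\oplus\Sigma\oplus U,
\end{equation}
where $\dim\Sigma=2m$ and $\dim U=m+2$. In suitable coordinates, $\gamma:\Sigma\to U$ is
\begin{itemize}
\item[$m=1$:] the square $\C^2\to\Sym^2\C^2$;
\item[$m=2$:] the tensor product $\C^2\oplus\C^2\to\C^2\otimes\C^2$;
\item[$m=4$:] the wedge product $\C^4\oplus\C^4\to\wedge^2\C^4$;
\item[$m=8$:] the map $(\beta,\Omega,\nu)\mapsto(\beta\nu+\pf(\Omega),\ \Omega\nu)$ from $\C\oplus\wedge^2\Lambda^*\oplus\Lambda$ to $\Lambda\oplus\Lambda^*$, where $\Lambda=\C^5$ and $\pf(\Omega)\in\Lambda$ is the vector of $4\times4$ Pfaffians.
\end{itemize}
The zero scheme $\sL_m\subset\BP\Sigma$ of $\gamma$ is, respectively, empty, two skew lines, $\BP^1\times\BP^3$ and the spinor tenfold.

Let $\bQ\subset\BP U$ be the quadric $Q=0$. For $[z]\in\bQ$, the null space of the form $\langle z,\gamma(\cdot,\cdot)\rangle$ on $\Sigma$ is the kernel of Clifford multiplication by $z$. These null spaces form a subbundle $\sK\subset\Sigma\otimes\sO_\bQ$ of rank $m$, which is a sum of spinor bundles (\cite{Ot}). In particular,
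\begin{equation}\label{e.spinor}
H^1(\sK(1))=0,\qquad H^i(\sK(k))=0\ \mbox{ for }0<i<m\mbox{ and all }k,
\end{equation}
and $\det\sK=\sO(-4)$ when $m=8$. The graph of $\gamma$ lies in $\BP\sK\subset\BP\Sigma\times\bQ$ and has the same dimension. Hence
\begin{equation}\label{e.graph}
\Bl_{\sL_m}\BP\Sigma=\BP\sK.
\end{equation}

\section{Automorphisms, Gauss map and the dimension of the singular locus}\label{s.dim}

In this section, $S$ is not assumed to have linear fibers. Note that a component of $S$ satisfies the bound (\ref{e.dim}) if and only if
\begin{equation}\label{e.c}
c\leq 2n-2\quad\mbox{ or }\quad c\leq n+2.
\end{equation}

\begin{theorem}\label{t.dim}
Let $Y$ be an irreducible hypersurface of degree $d\geq3$ with nonsingular singular scheme. If $\aut(Y)\neq0$, then $d=3$ and (\ref{e.dim}) holds.
\end{theorem}

Since $\aut(Y)$ is algebraic, it contains either a generator of a one-dimensional torus or a nonzero nilpotent element. Accordingly, there is a nontrivial grading $W=\bigoplus W_i$ by rational numbers, of one of the following two kinds.
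\begin{itemize}
\item[(I)] $f(W_{i_1},\dots,W_{i_d})=0$ whenever $i_1+\dots+i_d\neq0$.
\item[(II)] $f(W_{i_1},\dots,W_{i_d})=0$ whenever $i_1+\dots+i_d>0$, and $\dim W_i=\dim W_{-i}$ for all $i$.
\end{itemize}
For (I), shift the weights of the torus by a constant. For (II), complete the nilpotent element to an $\mathfrak{sl}_2$-triple in $\mathfrak{sl}(W)$ and note that $f$ is a sum of highest weight vectors.

Let $k>0$ be the largest weight and set $p=\dim W_k$. Reversing the grading in (I) if necessary, we may assume that all weights are at least $-k$ and that $\dim W_{-k}\leq p$. Then $\BP W_k\subset S$, because $(d-1)k-k>0$. For $x\in W_k$,
\begin{equation}\label{e.weights}
f(x,\dots,x,W_i,W_{i'})=0\quad\mbox{ if }\ i+i'>-(d-2)k.
\end{equation}

\begin{lemma}\label{l.degree}
The degree $d$ is $3$.
\end{lemma}

\begin{proof}
The Hessian form at $0\neq x\in W_k$ has rank $c\geq2$. So (\ref{e.weights}) gives $d\leq4$.

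Suppose $d=4$. Let $\sU$ be the bundle on $\BP W_k=\BP^{p-1}$ with fibers $W/T_x\widehat S$. By (\ref{e.weights}) it is a quotient of $W_{-k}\otimes\sO$, hence of $\sO^p$. Let $\sU'$ be the kernel of $\sO^p\to\sU$. The Hessian gives $\sU\cong\sU^*(2)$, so $c_1(\sU)=c\neq0$ and $c<p$. The product of the Chern polynomials of $\sU$ and $\sU'$ is $1+\lambda t^p$ for some $\lambda$, and $\lambda\neq0$ because $c_1(\sU)\neq0$. Thus the Chern polynomial of $\sU$ is $\prod_{i=1}^c(1+a_it)$ with distinct complex numbers $a_i$ of the same modulus.

By $\sU\cong\sU^*(2)$, these numbers are permuted by $a\mapsto2-a$, so they have real part $1$. It follows that $c=2$ and that $a_1,a_2$ are not real. But $\sU$ is then the sum of its two isotropic line subbundles, as $\BP^{p-1}$ is simply connected. So $a_1,a_2$ are integers, a contradiction.
\end{proof}

We will use the following consequence of the dimension formula for determinantal varieties.

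\begin{lemma}\label{l.rank}
Consider a linear family of $(\rho+a)\times(\rho+b)$ matrices, $\rho\geq1$, parametrized by $\C^p$. If every nonzero parameter gives a matrix of rank at least $\rho$, then $(a+1)(b+1)\geq p$. \qed
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t.dim}]
By Lemma \ref{l.degree}, we have $d=3$. Suppose that (\ref{e.c}) fails for every component of $S$. Then every component has $c-n-1\geq2$. A component containing a line has $c\geq2n$, because $c$ is even. Note that $c-n-1=\dim W-2(n+1)$. Below, $n$ and $c$ refer to the component containing $\BP W_k$.

\medskip
{\bf (Case 1)} The grading is of kind (II). For $0\neq x\in W_k$, consider the bilinear form $f(x,\cdot,\cdot)$ on $W_{-k}\times W_0$. Choose $x$ so that its rank $\rho$ is minimal, and write $p=\rho+a$, $\dim W_0=\rho+b$. By (\ref{e.weights}), the space $T_x\widehat S$ contains $W_{>0}$ and a $b$-dimensional subspace of $W_0$. Hence
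$$n+1\geq\rho+a+b,\qquad c-n-1\leq\rho-b.$$
The second inequality gives $\rho\geq b+2$. So $p\geq2$ and $c\geq2n$. The two inequalities now give $a+2b\leq2$, hence $ab=0$. By Lemma \ref{l.rank}, $a+b+1\geq\rho+a$. This contradicts $\rho\geq b+2$.

\medskip
In the remaining cases, the grading is of kind (I). Let $-l$ be the smallest weight. By (\ref{e.weights}), we have $k/2\leq l\leq k$.

\medskip
{\bf (Case 2)} $l>k/2$. Then $\BP W_{-l}\subset S$. Let $n',c'$ refer to the component containing it, and set $p'=\dim W_{-l}$. Choose $0\neq x\in W_k$ minimizing the rank $\rho$ of $f(x,\cdot,\cdot)$ on $W_{-l}\times W_{l-k}$. Choose $0\neq x'\in W_{-l}$ minimizing the rank $\rho'$ of $f(x',\cdot,\cdot)$ on $W_k\times W_{l-k}$. Write
$$p'=\rho+a,\qquad p=\rho'+a',\qquad \dim W_{l-k}=\rho+b=\rho'+b',$$
and put $e=\rho-b'=\rho'-b$. The space $T_x\widehat S$ contains $W_{>l-k}\supset W_k$ and a $b$-dimensional subspace of $W_{l-k}$. The space $T_{x'}\widehat S$ contains $W_{<l-k}\supset W_{-l}$ and a $b'$-dimensional subspace of $W_{l-k}$. Hence
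$$n+1\geq e+a'+2b,\qquad n'+1\geq e+a+2b',$$
$$(c-n-1)+(c'-n'-1)\leq2e.$$
The last inequality gives $e\geq2$. So $p,p'\geq2$, $c\geq2n$ and $c'\geq2n'$. The three inequalities now give
$$a+a'+2b+2b'\leq4.$$
On the other hand, Lemma \ref{l.rank} gives $(a+1)(b+1)\geq p\geq2+b+a'$, that is, $a(b+1)\geq a'+1$. Likewise $a'(b'+1)\geq a+1$. Thus $a,a'\geq1$ and $ab+a'b'\geq2$. The displayed inequality then forces $a=a'=1$ and $b+b'=1$, so that $ab+a'b'=1$, a contradiction.

\medskip
{\bf (Case 3)} $l=k/2$. For $0\neq x\in W_k$, the form $f(x,\cdot,\cdot)$ is a form on $W_{-l}$ extended by zero. Let $\kappa$ be its nullity on $W_{-l}$. Then
$$\dim W_{-l}=c+\kappa,\qquad n+1\geq p+\kappa.$$
A vector $x'\in W_{-l}$ lies in $\widehat S$ if and only if $f(x',x',W_k)=0$. For such $x'\neq0$,
\begin{equation}\label{e.Tx'}
T_{x'}\widehat S\ \supset\ \{v\in W_{-l},\ f(x',v,W_k)=0\}.
\end{equation}
If $p=1$, then such an $x'$ exists, and its component has dimension $n'\geq c-2$ by (\ref{e.Tx'}). Its codimension satisfies $c'\leq n+2\leq c-1\leq n'+1$, a contradiction.

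If $p\geq2$, then $\kappa\geq1$, because the rank is constant on $\BP W_k$ and the determinant vanishes somewhere. Take $0\neq x'\in W_{-l}\cap T_x\widehat S$. Since $S$ is nonsingular, $f$ vanishes on $T_x\widehat S\supset W_k+\C x'$, as in the proof of Lemma \ref{l.normal}. So $x'\in\widehat S$, and the line joining $[x]$ and $[x']$ lies in $S$. As $f(x',\cdot,x)=0$, (\ref{e.Tx'}) gives $n+1\geq c+\kappa-(p-1)$. Therefore
$$c\leq n+p-\kappa\leq2n+1-2\kappa<2n,$$
again a contradiction.
\end{proof}

\begin{proposition}\label{p.Gauss}
Let $Y$ be an irreducible cubic with nonsingular singular scheme $S$. If the Gauss map of $Y$ is degenerate, then $\dim S\geq(N-2)/2$.
\end{proposition}

\begin{proof}
The graph of the polar map is $\Bl_S\BP W\subset\BP W\times\BP W^*$. Since the Hessian is nondegenerate on $\sN$, the strict transform $\widetilde Y$ of $Y$ is nonsingular, and the exceptional divisor cuts a nonsingular divisor on it. A general fiber of the Gauss map $\widetilde Y\to\BP W^*$ is identified with a linear space $\Pi\subset Y$ of positive dimension. The partial derivatives of $f$ are proportional on $\Pi$, so the exceptional divisor cuts a quadric hypersurface on $\Pi$. By generic smoothness, this quadric is reduced. Thus a general point of $Y$ lies on a line through two distinct points of $S$, and $2\dim S+1\geq N-1$.
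\end{proof}

\section{Second fundamental form of the singular locus}\label{s.II}

The goal of this section is the following.

\begin{theorem}\label{t.II}
In Lemma \ref{l.normal}, assume that $S$ has linear fibers and that $S_0$ satisfies (\ref{e.c}). Then $m:=c-2$ is $1,2,4$ or $8$. After identifying $(U,Q)$ with the quadratic space in (\ref{e.det}), there is a linear embedding $T\subset\Sigma$ such that $F=\gamma|_T$ and $\BP T$ is transversal to $\sL_m$. Its codimension $j=2m-n$ satisfies $j\leq m$ if $m\leq4$, and $j\leq10$ if $m=8$.
\end{theorem}

The key is the next lemma. It concerns the quadrics obtained by multiplying a vector by a skew-symmetric matrix, whose generic case was studied by Huneke and Ulrich \cite{HU}. When $\dim\Lambda=3$, we let $\pf$ denote the isomorphism $\wedge^2\Lambda^*\to\Lambda$ given by a volume form.

\begin{lemma}\label{l.Koszul}
Let $\Lambda$ be a vector space of dimension $r\geq2$. Let $\nu:T\to\Lambda$ and $\Omega:T\to\wedge^2\Lambda^*$ be linear maps, with $\nu$ surjective. Assume that the zero set of the quadratic map $\Omega\nu:T\to\Lambda^*$ has codimension at least $r-1$. Let $G:T\to\Lambda$ be a quadratic map whose pairing with $\Omega\nu$ is identically zero. Then
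$$G=\beta\nu+\mu\pf(\Omega)+\theta\,\Omega\nu$$
for some $\beta\in T^*$ and some constant skew-symmetric map $\theta:\Lambda^*\to\Lambda$. Here $\mu\in T^*$ if $r=3$, $\mu\in\C$ if $r=5$, and the middle term is absent for all other $r$.
\end{lemma}

\begin{proof}
Let $T^\circ=\{\nu\neq0\}\subset T$, and let $\sV$ be the bundle of rank $r-1$ on $T^\circ$ with fibers $\Lambda/\C\nu$. Then $\Omega\nu$ is a section of $\sV^*$. By the assumption on its zero set, the Koszul complex
$$0\to\wedge^{r-1}\sV\to\cdots\to\wedge^2\sV\to\sV\to\sO$$
is exact. The map $G$ defines a cycle $\overline G\in H^0(T^\circ,\sV)$. It suffices to prove the formula modulo $\nu$, because regular functions on $T^\circ$ extend to $T$. For $r=2$, exactness gives $\overline G=0$. For $r=3$, the bundle $\wedge^2\sV$ is trivial and its image is generated by $\pf(\Omega)$. So the lemma holds in these two cases.

Let $r\geq4$. The action of $\C^*$ on $T$ grades all cohomology groups, constant sections having degree $0$. The differential raises the degree by $2$, and $\overline G$ has degree $2$. So the obstructions to lifting $\overline G$ to $H^0(T^\circ,\wedge^2\sV)_0$ lie in subquotients of
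$$H^{i-2}(T^\circ,\wedge^i\sV)_{4-2i},\qquad3\leq i\leq r-1.$$
Write $T=A\oplus\Lambda$ with $A=\ker\nu$. The map $T^\circ\to\BP\Lambda$ is affine, and $\wedge^i\sV$ is the pullback of $\Omega_{\BP\Lambda}^{r-1-i}(r-i)$. Hence, for $2\leq i\leq r-1$,
$$H^{i-2}(T^\circ,\wedge^i\sV)_{4-2i}=\bigoplus_{a\geq0}\Sym^aA^*\otimes H^{i-2}\big(\Omega_{\BP\Lambda}^{r-1-i}(r+4-3i-a)\big).$$
For $i=2$, Bott's formula \cite{Bo} shows that this is the space $\wedge^2\Lambda$ of constant sections. For $i\geq3$, it shows that a summand is nonzero only if
$$i-2=r-1-i\quad\mbox{ and }\quad a=r+4-3i=\frac{5-r}{2}.$$
Thus there is no obstruction when $r\neq5$, and we are done in that case.

When $r=5$, there is a single obstruction, in $H^1(T^\circ,\wedge^3\sV)_{-2}=H^1(\Omega^1_{\BP\Lambda})=\C$. It remains to see that the obstruction of the cycle $\pf(\Omega)$ is nonzero. The obstruction is compatible with the pullback by $(\Omega,\nu):T\to\wedge^2\Lambda^*\oplus\Lambda$, which is the identity on $H^1(\Omega^1_{\BP\Lambda})$. So we may assume $T=\wedge^2\Lambda^*\oplus\Lambda$. In this case $\pf(\Omega)$ does not vanish on $\{\nu=0\}$, so it is not of the form $\beta\nu+\theta\,\Omega\nu$.
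\end{proof}

\begin{proof}[Proof of Theorem \ref{t.II}]
Since $N\geq3$, (\ref{e.c}) gives $n\geq1$, and so $c\geq3$. We first find a linear map $\iota:T\to\Sigma$ with $F=\gamma\circ\iota$.

\medskip
{\bf (Case 1)} $\sL=\emptyset$. Then $F$ defines a finite morphism $\BP T\to\bQ$, which is injective by Lemma \ref{l.fibers} (1). It follows that $F(u,v)\neq0$ for all nonzero $u,v$, since $F(u,v)=0$ implies $F(u+v)=F(u-v)$. Consequently the morphism is an embedding, and $c\geq2n-1$ because $c$ divisors of type $(1,1)$ in $\BP T\times\BP T$ have empty intersection. By (\ref{e.c}),
$$(n,c)=(1,3),\ (2,3),\ (2,4)\ \mbox{ or }\ (3,5).$$
In the last case, the image would be a smooth quartic surface in a smooth quadric threefold. Such a surface is an intersection of two quadrics, so it is not $\BP^2$. In the other cases, the image is a point of a conic, the conic itself, or a smooth curve of type $(1,1)$ on $\BP^1\times\BP^1$. So $F=\gamma\circ\iota$, with $m\leq2$ and $n\geq m$.

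\medskip
{\bf (Case 2)} $\sL\neq\emptyset$. Then $c=2r$ with $r\geq2$, and $n\geq r+1$. Pick $[b]\in\sL$, and put $\nu=F(b,\cdot)$ and $\Lambda=\nu(T)$. By Lemma \ref{l.normal} (3), $\dim\Lambda=r$. Expanding $Q(F(y+tb))=0$ gives
$$Q(\nu(y))=0,\qquad\langle\nu(y),F(y)\rangle=0.$$
So $\Lambda$ is a maximal isotropic subspace of $U$. Choose an isotropic complement, identify it with $\Lambda^*$, and write $F=(F_1,F_2)$ in $U=\Lambda\oplus\Lambda^*$. The second identity says that $F_2$ is a syzygy of the $r$ independent linear forms $\nu$. Hence $F_2=\Omega\nu$ for a linear map $\Omega:T\to\wedge^2\Lambda^*$. The identity $Q(F)=0$ says that $F_1$ pairs to zero with $\Omega\nu$.

Let us check the assumption of Lemma \ref{l.Koszul}. Suppose $F_2(u)=0$ and $F(u)\neq0$. Then $F(u)\in\Lambda$, so $F(b,u)=\lambda F(u)$ for some $\lambda\in\C$ by Lemma \ref{l.fibers} (2). If $\lambda=0$, then $u\in\ker\nu$. Otherwise $F(b-2\lambda u)=0$ shows that $u\in\C b+\widehat\sL$. Thus the zero set of $F_2$ is contained in
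$$\ker\nu\ \cup\ (\C b+\widehat\sL),$$
which has codimension at least $r-1$. So Lemma \ref{l.Koszul} applies to $G=F_1$. The term $\theta\,\Omega\nu=\theta F_2$ is removed by the isometry $(z_1,z_2)\mapsto(z_1-\theta z_2,z_2)$ of $U$. We obtain
\begin{equation}\label{e.F}
F=(\beta\nu+\mu\pf(\Omega),\ \Omega\nu).
\end{equation}

If $r=2$, this is the tensor product of $(\beta,\Omega)\in\C^2$ with $\nu$. If $r=3$, it is the wedge product of $(\beta,\pf(\Omega))$ and $(-\mu,\nu)$ in $\C\oplus\Lambda$. If $r=5$ and $\mu\neq0$, we can rescale $\beta,\Omega,\nu$ to make $\mu=1$. In these three cases $F=\gamma\circ\iota$, with $m=2,4,8$, respectively.

It remains to exclude $F=(\beta\nu,\Omega\nu)$ with $r\geq4$. In this case $\beta(b)\neq0$, because $F(b,\cdot)=\nu$ and $\nu(b)=0$. So $\nu$ maps a general $r$-dimensional subspace $T'\subset\ker\beta$ isomorphically onto $\Lambda$. On $\{\nu\neq0\}$, the nonsingular scheme $\sL$ is defined by $\beta=0$ and $\Omega\nu=0$. Thus the base scheme of
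$$\Omega\nu:\BP T'\dashrightarrow\BP\Lambda^*$$
is finite and reduced. It is the zero scheme of a section of $\Omega^1_{\BP T'}(3)$, so it has $c_{r-1}(\Omega^1_{\BP T'}(3))=(2^r-(-1)^r)/3$ points. The map is therefore generically finite of degree
$$2^{r-1}-\frac{2^r-(-1)^r}{3}=\frac{2^{r-1}+(-1)^r}{3}\geq3.$$
But this map is the restriction of $F$. By Lemma \ref{l.fibers} (1), the line through two points of a general fiber is contracted, a contradiction.

\medskip
We now have $F=\gamma\circ\iota$ in all cases. A nonzero vector of $\ker\iota$ would be a point of $\sL$ at which $dF=0$, contrary to Lemma \ref{l.normal} (3). So $\iota$ is injective. The same lemma shows that $\sL=\sL_m\cap\BP T$ is a transversal intersection. The bounds on $j$ follow from $n\geq m$ in Case 1 and from $n\geq m/2+2$ in Case 2.
\end{proof}

\section{Proof of Theorems \ref{t.aut} and \ref{t.main}}\label{s.proof}

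Both theorems follow from the results of Section \ref{s.dim} and the next theorem.

\begin{theorem}\label{t.extend}
In the setting of Theorem \ref{t.II}, the cubic $Y$ is a Severi section of type $(m,j)$.
\end{theorem}

Indeed, Theorems \ref{t.II} and \ref{t.extend} give the `only if' part of Theorem \ref{t.main} (1). A section of type $(m,j)$ has $N=3m+2-j$ and $n=2m-j$, which gives the converse. It also shows that $n\geq(N-2)/2$ is equivalent to $j\leq m$. So Proposition \ref{p.Gauss} gives the `only if' part of (2). The converse holds because the fibers of the Gauss map of $Y_m$ are linear spaces of dimension $m+1$. Finally, Theorem \ref{t.aut} follows from Theorem \ref{t.dim} and Theorem \ref{t.main} (1).

To prove Theorem \ref{t.extend}, we have to determine the terms $B$ and $C$ of (\ref{e.normal}). On $M:=\BP\sK$, let $H$ and $L$ be the pullbacks of the hyperplane classes of $\BP\Sigma$ and $\bQ$. Let $P\subset M$ be the inverse image of $\BP T$. By (\ref{e.graph}) and the transversality in Theorem \ref{t.II}, the scheme $P$ is the graph $\Bl_\sL\BP T$ of $F$. It is the complete intersection of $j$ members of $|H|$, given by the annihilator $T^\perp\subset\Sigma^*$.

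\begin{lemma}\label{l.restriction}
\begin{itemize}
\item[(1)] A section of $H+2L$ on $M$ which vanishes on $P$ lies in the image of $T^\perp\otimes H^0(\bQ,\sO(2))$.
\item[(2)] If $j<m$ or $m=8$, then a cubic form on $U$ which vanishes on $F(T)$ is divisible by $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
By the Koszul complex of $P\subset M$, it suffices to show, respectively, that
$$H^{i-1}(M,(1-i)H+2L)=0\ \mbox{ for }2\leq i\leq j,$$
$$H^{i-1}(M,-iH+3L)=0\ \mbox{ for }1\leq i\leq j.$$
Since $\pi:M\to\bQ$ is a $\BP^{m-1}$-bundle, all direct images of $\sO(-kH)$ vanish for $0<k<m$. This settles everything except the terms with $m=8$ and $i\geq8$. For these, the only nonzero direct image of $\sO(-(8+k)H)$, $k\geq0$, is $R^7\pi_*=(\Sym^k\sK)(-4)$. As $j\leq10$, the remaining groups are
$$H^1(\sO(-2)),\quad H^2(\sK(-2))$$
for (1), and
$$H^0(\sO(-1)),\quad H^1(\sK(-1)),\quad H^2((\Sym^2\sK)(-1))$$
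for (2). The groups of line bundles vanish, and so do those of twists of $\sK$, by (\ref{e.spinor}). The bundle $(\Sym^2\sK)(-1)$ on $\bQ=D_5/P_1$ is the sum of $\sO(-2)$ and the irreducible homogeneous bundle of highest weight $(-2;1,1,1,1)$. Adding the half sum $(4,3,2,1,0)$ of the positive roots gives the singular weight $(2,4,3,2,1)$. So the last group vanishes by Bott's theorem \cite{Bo}.
\end{proof}

The cases not covered by Lemma \ref{l.restriction} (2) have $j=m$. For them we use the following.

\begin{lemma}\label{l.dominant}
If $j=m$, then the projection $(x_0,y,z)\mapsto z$ maps $S_0$ dominantly to $\bQ$.
\end{lemma}

\begin{proof}
This is the tangential projection from $[x]$, and its image lies in $\bQ$ because $\partial f/\partial x_0=Q$. We have $n=m=\dim\bQ$. By Terracini's lemma, it suffices to show that the secant defect $\delta$ of $S_0$ is zero. Note that $-K_{S_0}\equiv\frac n2H$ by (\ref{e.K}), so $S_0$ is not linear.

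Suppose $\delta>0$. Take a general point $w$ of the secant variety of $S_0$, and let $\Pi$ be the linear fiber of $\phi$ through $w$. It contains all secant lines through $w$, so $\dim\Pi\geq2$. The quadrics of $I$ are proportional on $\Pi$. Hence $\Pi\cap S$ is a quadric hypersurface of $\Pi$. It is connected, so it lies in $S_0$ and is the entry locus of $w$. By Theorem 2.1 of \cite{Ru}, a smooth $n$-fold whose general entry locus is a quadric of dimension $\delta>0$ contains conics of anticanonical degree $n+\delta$. But every conic on $S_0$ has anticanonical degree $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.extend}]
Extend $B$ to an element $\widetilde B\in\Sigma^*\otimes\Sym^2U^*$. It defines a section of $H+2L$ on $M$, which vanishes on $P$ by Lemma \ref{l.normal} (2). By Lemma \ref{l.restriction} (1), we can choose the extension so that this section is zero. Then $z\mapsto\widetilde B(\cdot,z,z)$ is a section of $\sK^\perp(2)$ on $\bQ$, where $\sK^\perp\subset\Sigma^*\otimes\sO$ is the annihilator of $\sK$. The form $\langle z,\gamma(\cdot,\cdot)\rangle$ gives an exact sequence
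$$0\to\sK(1)\to\Sigma\otimes\sO(1)\to\sK^\perp(2)\to0.$$
By (\ref{e.spinor}), our section lifts to the middle term. So there are linear maps $\sigma:U\to\Sigma$ and $\lambda:T\to\C$ such that
$$B(y,z,z)=-4\langle z,\gamma(y,\sigma(z))\rangle+\lambda(y)Q(z).$$
Define a cubic form on $W$ by
$$g(x_0,y,z)=\det\big(x_0+\lambda(y),\ y+\sigma(z),\ z\big).$$
Comparing (\ref{e.normal}) with (\ref{e.det}), we see that $f=g+C'(z)$ for a cubic form $C'$ on $U$. We claim that $Q$ divides $C'$.

Suppose first that $j<m$ or $m=8$. The linear space on which we have restricted $\det$ surjects onto $U$, so it is transversal to $X_m$ at $[1,0,0]$. Hence $g=0$ is singular along an $n$-dimensional germ at $[x]$. As in the proof of Lemma \ref{l.normal}, the value of $g(1,y,z)$ at its critical point in $z$ is then identically zero, and the same holds for $f$. Both critical points are of the form $F(y)+O(|y|^3)$, so the two critical values differ by $C'(F(y))+O(|y|^7)$. Thus $C'(F(y))=0$, and the claim follows from Lemma \ref{l.restriction} (2).

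Suppose next that $j=m$. Let $(x_0,y,z)$ be a general point of $\widehat S_0$. By Lemma \ref{l.dominant}, $[z]$ is a general point of $\bQ$. Since $\dim P=m-1$, it is not in the image of $P$. This means that $\Sigma=T\oplus\sK_z$. The equations $\partial f/\partial y=0$ read
$$\langle z,\gamma(y+\sigma(z),T)\rangle=0.$$
So $y+\sigma(z)\in\sK_z$, which implies $g(x_0,y,z)=0$. As $f(x_0,y,z)=0$, we get $C'(z)=0$. This proves the claim.

Writing $C'=\lambda'Q$ with $\lambda'\in U^*$, we conclude that
$$f(x_0,y,z)=\det\big(x_0+\lambda(y)+\lambda'(z),\ y+\sigma(z),\ z\big).$$
This embeds $\BP W$ in $\BP^{3m+2}$ with codimension $j$, in such a way that $Y=Y_m\cap\BP W$. The scheme $X_m\cap\BP W$ is a subscheme of $S$ containing $[x]$. All its components have dimension at least $2m-j=n\geq1$, and it is connected. So it is equal to $S_0$, which is nonsingular of dimension $n$. Thus the intersection is transversal.
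\end{proof}

\begin{thebibliography}{MM}

\bibitem[Al]{Al} P. Aluffi, Singular schemes of hypersurfaces, Duke Math. J. {\bf 80} (1995), 325--351.

\bibitem[Bo]{Bo} R. Bott, Homogeneous vector bundles, Ann. of Math. {\bf 66} (1957), 203--248.

\bibitem[ES]{ES} L. Ein and N. Shepherd-Barron, Some special Cremona transformations, Amer. J. Math. {\bf 111} (1989), 783--800.

\bibitem[FH]{FH} B. Fu and J.-M. Hwang, Classification of non-degenerate projective varieties with non-zero prolongation and application to target rigidity, Invent. Math. {\bf 189} (2012), 457--513.

\bibitem[Fu]{Fu} K. Furukawa, Cubic hypersurfaces with positive dual defects, arXiv preprint, 2018.

\bibitem[HU]{HU} C. Huneke and B. Ulrich, Divisor class groups and deformations, Amer. J. Math. {\bf 107} (1985), 1265--1303.

\bibitem[Hw]{Hw} J.-M. Hwang, Prolongations of infinitesimal automorphisms of cubic hypersurfaces with nonzero Hessian, arXiv preprint, December 2016.

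\bibitem[Ko]{Ko} J. Koll\'ar, {\em Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[La]{La} J. M. Landsberg, On degenerate secant and tangential varieties and local differential geometry, Duke Math. J. {\bf 85} (1996), 605--634.

\bibitem[MM]{MM} H. Matsumura and P. Monsky, On the automorphisms of hypersurfaces, J. Math. Kyoto Univ. {\bf 3} (1964), 347--361.

\bibitem[Ot]{Ot} G. Ottaviani, Spinor bundles on quadrics, Trans. Amer. Math. Soc. {\bf 307} (1988), 301--316.

\bibitem[Ru]{Ru} F. Russo, Varieties with quadratic entry locus, I, Math. Ann. {\bf 344} (2009), 597--617.

\bibitem[Ve]{Ve} P. Vermeire, Some results on secant varieties leading to a geometric flip construction, Compositio Math. {\bf 125} (2001), 263--282.

\bibitem[Za]{Za} F. L. Zak, {\em Tangents and secants of algebraic varieties}, Transl. Math. Monogr. {\bf 127}, Amer. Math. Soc., 1993.

\end{thebibliography}

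\end{document}
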